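\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz}
\usepackage{hyperref}
\definecolor{darkblue}{rgb}{0,0,0.7}
\hypersetup{colorlinks=true,citecolor=darkblue,linkcolor=darkblue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\defn}[1]{\emph{\color{darkblue}#1}}
\newcommand{\sfN}{\mathsf{N}}
\newcommand{\sfE}{\mathsf{E}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\Tam}{\operatorname{Tam}}
\newcommand{\horiz}{\operatorname{horiz}}
\newcommand{\ssm}{\smallsetminus}

\title{The $\nu$-Tamari lattice via skylines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
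We give a short proof of the theorem of Ceballos, Padrol and Sarmiento that identifies the $\nu$-Tamari lattice with the rotation poset of $\nu$-trees, with the componentwise order on $\nu$-bracket vectors, and with the increasing flip poset of a subword complex. First, we place a post in each column above $\nu$ so that the tip of every post is visible from the east. The visible points of the posts form a $\nu$-tree, and their sorted heights form a $\nu$-path. We then show that raising one post rotates the tree and performs the Tamari move on the path. Finally, a count of pipes identifies $\nu$-trees with the facets of the subword complex. The proof is self-contained and includes the lattice property.
\end{abstract}

\maketitle

\section{Introduction}

Pr\'eville-Ratelle and Viennot~\cite{PRV} associated to each lattice path $\nu$ a lattice $\Tam_\nu$ whose elements are the paths weakly above $\nu$. The classical Tamari lattices and the $m$-Tamari lattices~\cite{BPR} are special cases. Ceballos, Padrol and Sarmiento~\cite{CPS} proved that $\Tam_\nu$ is isomorphic to the rotation poset of \defn{$\nu$-trees}, and deduced that it is also isomorphic to the poset of \defn{$\nu$-bracket vectors} and to the increasing flip poset of a \defn{subword complex} \cite[Theorems~3.3, 4.2 and~5.5]{CPS}. An equivalent form of the first isomorphism appears in their earlier paper~\cite{CPSgeom}.

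In this paper, we give a simpler proof of these three isomorphisms for every $\nu$ (Theorems~\ref{thm:paths}, \ref{thm:brackets} and~\ref{thm:subword}). We start from vectors of heights satisfying a visibility condition, which we call \defn{$\nu$-skylines}. Their lattice property is immediate (Theorem~\ref{thm:lattice}), and one lemma gives their covering relations (Lemma~\ref{lem:covers}). The tree, the path and the bracket vector are each read directly from the skyline, as in Figure~\ref{fig:example}.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=.95]
\foreach \s in {0,6}{
 \begin{scope}[xshift=\s cm]
 \draw[gray,dotted] (0,0) grid (1,2);
 \draw[gray,dotted] (1,1) grid (3,2);
 \draw[dashed] (0,0)--(1,0)--(1,1)--(3,1)--(3,2);
 \draw[line width=2.5pt,gray] (0,0)--(0,2) (2,1)--(2,2);
 \end{scope}}
\draw[line width=2.5pt,gray] (7,0)--(7,2);
\foreach \x/\y in {0/0,1/0,2/1,3/1,0/2,2/2,7/0,7/2,8/1,9/1,6/2,8/2}
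 \fill (\x,\y) circle (3pt);
\node[left=2pt] at (0,2) {$p$};
\node[left=2pt] at (0,0) {$q$};
\node[right=2pt] at (1,0) {$r$};
\node[left=2pt] at (6,2) {$p$};
\node[above=2pt] at (7,2) {$q'$};
\node[right=2pt] at (7,0) {$r$};
\draw[->] (3.9,1)--(5.1,1);
\node[align=center] at (1.5,-1.1) {$t=(2,0,2,1)$\\ $\mu=\sfE\sfN\sfE\sfN\sfE$\\ $\sfb=(0,\mathbf0,2,1,\mathbf1,\mathbf2)$};
\node[align=center] at (7.5,-1.1) {$t^{(0)}=(2,2,2,1)$\\ $\mu=\sfN\sfE\sfN\sfE\sfE$\\ $\sfb=(2,\mathbf0,2,1,\mathbf1,\mathbf2)$};
\end{tikzpicture}
\caption{A covering relation for $\nu=\sfE\sfN\sfE\sfE\sfN$ (dashed). The lit points of the posts (dots) form the $\nu$-trees.}
\label{fig:example}
\end{figure}

This removes most of the intermediate steps of~\cite{CPS}. There, a case analysis shows that rotations preserve compatibility and maximality, and the connectivity of the rotation graph gives the size of a $\nu$-tree. Trees are compared with paths through two flushing algorithms and a binary tree structure, and with vectors through the in-order traversal. The subword complex is reached through the connectivity theorem of Bergeron and Billey~\cite{BB}. We use none of these. Instead, an explicit description of all $\nu$-trees (Proposition~\ref{prop:trees}) displays their size and their rotations, and the rest is counting.

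Several ingredients come from earlier work. As vectors, skylines are $\nu$-bracket vectors without their fixed entries (and with a constant first entry added). Such vectors go back to Huang and Tamari~\cite{HT}; see also~\cite[Remark~4.3]{CPS} and~\cite{FMN}. The componentwise minimum, the use of the first differing coordinate in Lemma~\ref{lem:covers}, and the greedy placement in Lemma~\ref{lem:sorting} all occur in~\cite[Section~4]{CPS}. The closest precedent for our treatment of trees is the staircase case, in which Corteel, Jang and Rognerud~\cite[Proposition~3.4]{CJR}, building on~\cite{CMRS}, read classical bracket vectors from the highest dots in the columns of a tableau. Our contribution is the visibility description for arbitrary $\nu$, and the direct derivation of both the rotations and the path moves from it.

The lattice property of the rotation poset is now also a case of much more general theorems, on framing lattices~\cite{vBC} (with coordinates given in~\cite{BC}) and on chute move posets~\cite{ADMNT,BMM}. To apply them to $\Tam_\nu$ one still needs the comparison of trees with paths. We do not use these theorems, nor any property of the classical Tamari lattice.

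\section{The lattice of \texorpdfstring{$\nu$}{v}-skylines}

Fix a path $\nu$ from $(0,0)$ to $(m,n)$ with unit north and east steps $\sfN$ and $\sfE$. Let $(w_y,y)$ be its last point at height $y$, so that $w_0\le\dots\le w_n=m$. The lattice points weakly above $\nu$ form the set
\[
A_\nu=\{(x,y)\in\mathbb Z^2: 0\le y\le n,\ 0\le x\le w_y\}.
\]
Consider a vector $t=(t_0,\dots,t_m)$ with $t_0=n$ and $(x,t_x)\in A_\nu$ for all $x$. The \defn{post} in column $x$ consists of the points $(x,y)\in A_\nu$ with $y\le t_x$, and its \defn{tip} is $(x,t_x)$. Imagine light travelling west from $\nu$ along each row.

\begin{definition}
A point $(x,y)\in A_\nu$ is \defn{lit} if $t_j\le y$ for all $x<j\le w_y$. The vector $t$ is a \defn{$\nu$-skyline} if all its tips are lit. Skylines are ordered componentwise.
\end{definition}

Note that the whole top row is lit, that the points to the right of a lit point are lit, and that a lit point stays lit when posts are lowered.

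\begin{theorem}\label{thm:lattice}
The $\nu$-skylines form a lattice whose meet is the componentwise minimum.
\end{theorem}

\begin{proof}
Each tip of $\min(t,t')$ is a lit tip of $t$ or of $t'$, and it stays lit when the posts are lowered to $\min(t,t')$. So meets exist. The poset is finite and has the maximum $(n,\dots,n)$, hence joins exist too.
\end{proof}

Let $t$ be a skyline. A row $y$ is \defn{active} if $y<n$ and it contains a tip. Given an active row $y$, we write $(x,y)$ for its leftmost tip and $(w_y,z)$ for the lowest lit point strictly above $(w_y,y)$. We use two consequences of the choice of $z$:
\begin{enumerate}[label=(L\arabic*)]
\item\label{dark} No point $(i,k)$ with $i\le w_y$ and $y<k<z$ is lit. In particular, none is a tip.
\item\label{lit} If $(i,y)$ is lit, then so is $(i,z)$.
\end{enumerate}
The first holds because $(w_y,k)$ is not lit. For the second, $t_j\le y$ when $i<j\le w_y$, and $t_j\le z$ when $w_y<j\le w_z$. Let $t^{(y)}$ be the vector obtained from $t$ by raising $t_x$ from $y$ to $z$.

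\begin{lemma}\label{lem:covers}
The skylines covering $t$ are the vectors $t^{(y)}$, where $y$ is an active row.
\end{lemma}

\begin{proof}
The new tip $(x,z)$ is lit by~\ref{lit}. A tip $(i,k)$ hidden by raising the post would satisfy $i<x$ and $y\le k<z$. There is none, by the choice of $x$ and~\ref{dark}. So $t^{(y)}$ is a skyline.

Now let $t'>t$ be a skyline, let $x$ be the first index with $t_x<t'_x$, and put $y=t_x<n$. A tip $(i,y)$ of $t$ with $i<x$ would be an unlit tip of $t'$. Thus $(x,y)$ is the leftmost tip of the active row $y$. The point $(x,t'_x)$ is lit for $t'$, hence for $t$, so $z\le t'_x$ by~\ref{dark}. Therefore $t^{(y)}\le t'$. Finally, different active rows raise different coordinates, so the $t^{(y)}$ are pairwise incomparable.
\end{proof}

\section{The rotation lattice via skylines}

For points $p=(x,y)$ and $p'=(x',y')$ of $A_\nu$, write
\[
p\nearrow p'\qquad\text{if}\qquad x<x'\le w_y\ \text{ and }\ y<y'.
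\]
That is, $p'$ is strictly northeast of $p$, and the rectangle they span lies weakly above~$\nu$. Two such points are called \defn{incompatible}; all other pairs are \defn{compatible}. The relation $p\nearrow p'$ persists when $p$ moves left or $p'$ moves up. Moreover, $p$ is lit exactly when there is no tip $s$ with $p\nearrow s$.

\begin{definition}[\cite{CPS}]
A \defn{$\nu$-tree} is an inclusion-maximal set $T\subseteq A_\nu$ of pairwise compatible points, called its \defn{nodes}. Suppose that a node $q$ has a node above it in its column and a node to its right in its row, and let $p$ and $r$ be the nearest ones, respectively. The \defn{right rotation} at $q$ replaces $q$ by the fourth corner $q'$ of the rectangle with corners $p,q,r$. The \defn{rotation poset} is the order on $\nu$-trees generated by right rotations.
\end{definition}

For a skyline $t$, let $T(t)$ be the set of lit points on its posts.

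\begin{theorem}\label{thm:trees}
The map $t\mapsto T(t)$ is an isomorphism from the lattice of $\nu$-skylines to the rotation poset of $\nu$-trees. Covering relations correspond exactly to right rotations.
\end{theorem}

We first list the points of $T(t)$. For $y<n$, let $q_y=(a,y)$, where $a\le w_y$ is the largest index with $t_a>y$; it exists because $t_0=n$. The lit points of row $y$ are $q_y$ and those to its right. Hence
\begin{equation}\label{eq:nodes}
T(t)=\{\text{tips of }t\}\sqcup\{q_0,\dots,q_{n-1}\},
\end{equation}
and $q_y$ is the leftmost point of $T(t)$ in row $y$.

\begin{proposition}\label{prop:trees}
The map $t\mapsto T(t)$ is a bijection from $\nu$-skylines to $\nu$-trees. Every $\nu$-tree has $m+n+1$ nodes.
\end{proposition}

\begin{proof}
The points of $T(t)$ are pairwise compatible: if $p\nearrow p'$ with $p'$ on a post, then moving $p'$ up to the tip shows that $p$ is not lit. By~\eqref{eq:nodes}, the set $T(t)$ determines $t$ and has $m+n+1$ elements.

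Let $T$ be a $\nu$-tree. It contains $(0,n)$, which is compatible with every point. It also meets every column $x\ge1$. Indeed, choose a lowest node $(i,y)$ with $i<x\le w_y$; the node $(0,n)$ is a candidate. A node $s$ with $s\nearrow(x,y)$ would be a lower candidate, and a node $s$ with $(x,y)\nearrow s$ would satisfy $(i,y)\nearrow s$. So $(x,y)\in T$ by maximality.

Take the highest node of each column as a tip. All nodes lie on the resulting posts, and they are lit because they are compatible with the tips. We get a skyline $t$ with $T\subseteq T(t)$, and maximality gives $T=T(t)$. In particular all $\nu$-trees have $m+n+1$ nodes. Finally, each $T(t)$ is contained in a $\nu$-tree of the same size, so it is one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
By~\eqref{eq:nodes}, the nodes of $T(t)$ with a node above them are the $q_y$, and $q_y$ has a node to its right exactly when $y$ is active. By Lemma~\ref{lem:covers}, it remains to show that the rotation at such a node $q_y=(a,y)$ produces $T(t^{(y)})$.

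The nearest node to the right of $q_y$ is $r=(x,y)$. By~\ref{dark}, we have $t_a\ge z$, and there is no node strictly between $q_y$ and $p=(a,z)$. By~\ref{lit}, $p$ is a node. So the rotation replaces $q_y$ by $q'=(x,z)$.

Every node of $T(t^{(y)})$ is lit for $t$. It therefore belongs to $T(t)$ unless it lies on the new part of post $x$, in which case it is $q'$ by~\ref{dark}. Also $q_y$ is not lit for $t^{(y)}$. Thus $T(t^{(y)})\subseteq (T(t)\ssm\{q_y\})\cup\{q'\}$, and the two sides have the same size.
\end{proof}

\section{The \texorpdfstring{$\nu$}{v}-Tamari lattice as a lattice of skylines}

\subsection{Paths from skylines}
A \defn{$\nu$-path} is a path $\mu$ of north and east steps from $(0,0)$ to $(m,n)$ that stays in $A_\nu$. Let $c_y$ be the number of its east steps at height at most~$y$. Its last point in row $y$ is $(c_y,y)$, so staying in $A_\nu$ means that $c_y\le w_y$ for all~$y$.

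\begin{definition}[\cite{PRV}]
Put $\horiz(x,y)=w_y-x$. Let $u$ be a \defn{valley} of $\mu$, that is, a point entered by $\sfE$ and left by $\sfN$. Let $v$ be the next point of $\mu$ with $\horiz(v)=\horiz(u)$. The \defn{Tamari move} at $u$ interchanges the east step entering $u$ with the subpath from $u$ to~$v$. These moves generate the order $\Tam_\nu$ on $\nu$-paths.
\end{definition}

In other words, the move lifts one east step from the height of $u$ to the height of~$v$, and preserves the heights of the others. For a skyline $t$, let $\mu(t)$ be the path from $(0,0)$ to $(m,n)$ whose east steps have heights $t_1,\dots,t_m$, sorted increasingly.

\begin{theorem}\label{thm:paths}
The map $t\mapsto\mu(t)$ is an isomorphism from the lattice of $\nu$-skylines to $\Tam_\nu$, and covering relations correspond exactly to Tamari moves. Consequently, $\Tam_\nu$ and the rotation poset of $\nu$-trees are isomorphic lattices.
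\end{theorem}

\begin{lemma}\label{lem:sorting}
The map $t\mapsto\mu(t)$ is a bijection from $\nu$-skylines to $\nu$-paths.
\end{lemma}

\begin{proof}
The skyline condition says, for each $y<n$, that the entries equal to $y$ fill the last positions of $\{1,\dots,w_y\}$ not taken by smaller entries. So, given the multiset of heights, the positions of the values $0,1,\dots,n$ are forced one value at a time. At stage $y$ there are $c_y-c_{y-1}$ entries to put in $w_y-c_{y-1}$ free positions, where $c_{-1}=0$. All stages succeed exactly when $c_y\le w_y$ for all $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
The valleys of $\mu(t)$ are the points $u=(c_y,y)$ with $y$ active. By Lemma~\ref{lem:covers}, it suffices to show that the corresponding point $v$ has height $z$, since the move then produces $\mu(t^{(y)})$.

The function $\horiz$ drops by one along east steps and does not drop along north steps. So $v$ lies in the first row $k>y$ with $w_k-c_k\le w_y-c_y$. This inequality reads $|W_k|\le|C_k|$, where
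\[
W_k=\{j: w_y<j\le w_k\},\qquad C_k=\{j\ge1: y<t_j\le k\}.
\]
Every $j>w_y$ has $t_j>y$, so $(w_y,k)$ is lit if and only if $W_k\subseteq C_k$. Hence $|W_z|\le|C_z|$. For $y<k<z$, each $j\in C_k$ satisfies $j\le w_{t_j}\le w_k$, and $j>w_y$ by~\ref{dark}. Thus $C_k\subseteq W_k$, and the inclusion is strict because $(w_y,k)$ is not lit. So $v$ has height~$z$. The last assertion follows from Theorems~\ref{thm:lattice} and~\ref{thm:trees}.
\end{proof}

\begin{remark}
By~\eqref{eq:nodes}, $T(t)$ and $\mu(t)$ have equally many points in each row, and by Lemma~\ref{lem:sorting} these numbers determine $t$. Since flushing keeps points in their rows, $\mu(t)\mapsto T(t)$ is the right flushing bijection of~\cite{CPS}.
\end{remark}

\subsection{Bracket vectors from skylines}
Number the lattice points of $\nu$ from $1$ to $m+n+1$ along the path. Let $h_i$ be the height of point number $i$, and let $f_k$ be the number of the point $(w_k,k)$.

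\begin{definition}[\cite{CPS}]
A \defn{$\nu$-bracket vector} is an integer vector $(b_1,\dots,b_{m+n+1})$ such that $b_{f_k}=k$ for $0\le k\le n$, such that $h_i\le b_i\le n$ for all $i$, and which has no subsequence $k,k',k$ with $k<k'$.
\end{definition}

\begin{theorem}\label{thm:brackets}
The componentwise order on $\nu$-bracket vectors is a lattice isomorphic to $\Tam_\nu$, and its meet is the componentwise minimum.
\end{theorem}

\begin{proof}
The positions $e_1<\dots<e_m$ other than the $f_k$ mark the starting points of the east steps of $\nu$, and
\[
h_{e_j}\le k\iff j\le w_k\iff e_j<f_k.
\]
Put $t_0=n$ and $t_j=b_{e_j}$. The first two conditions on $\sfb=(b_i)$ prescribe the entries $b_{f_k}$ and say that $(j,t_j)\in A_\nu$ for all $j$. Under these conditions the last $k$ in $\sfb$ is at position $f_k$, so a forbidden subsequence $k,k',k$ can be taken to end there. Its first two terms are then at positions $e_i<e_j$, since the prescribed entries before $f_k$ are less than $k$. It therefore exists exactly when $t_i=k<t_j$ for some $i<j\le w_k$, that is, when a tip is not lit. So $\sfb\mapsto t$ identifies bracket vectors with skylines, and Theorems~\ref{thm:lattice} and~\ref{thm:paths} apply.
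\end{proof}

\section{The subword complex via skylines}

Label the point $(x,y)$ by $s_{n+1-y+x}$, where $s_i$ is the transposition $(i\ \,i+1)$. Reading the rows of $A_\nu$ from bottom to top, each from left to right, gives a word $Q_\nu$. Following~\cite{CPS}, let $\pi_\nu$ be the permutation whose Rothe diagram $\{(\pi_\nu(j),i): i<j,\ \pi_\nu(i)>\pi_\nu(j)\}$ is the Ferrers shape above $\nu$ with its corner box at $(2,2)$. In one-line notation this means:
\begin{enumerate}[label=(R)]
\item\label{rothe} For $0\le y<n$, the larger entries preceding the value $n+1-y$ are those in positions $2,\dots,w_y+1$. No other value is preceded by a larger one.
\end{enumerate}
Trailing fixed points are ignored. The length of $\pi_\nu$ is its number of inversions,
\begin{equation}\label{eq:length}
\ell(\pi_\nu)=w_0+\dots+w_{n-1}=|A_\nu|-(m+n+1).
\end{equation}

\begin{definition}[\cite{KM04}]
The facets of the \defn{subword complex} $\mathcal{SC}(Q_\nu,\pi_\nu)$ are the sets $I\subseteq A_\nu$ such that the subword of $Q_\nu$ on $A_\nu\ssm I$ has $\ell(\pi_\nu)$ letters and product~$\pi_\nu$. An \defn{increasing flip} passes from one facet to another by replacing a point with one that is read later. These flips generate the \defn{increasing flip poset}.
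\end{definition}

\begin{theorem}\label{thm:subword}
The facets of $\mathcal{SC}(Q_\nu,\pi_\nu)$ are the $\nu$-trees, and its increasing flips are the right rotations. Hence its increasing flip poset is isomorphic to $\Tam_\nu$.
\end{theorem}

\subsection{Trees as reduced pipe dreams}
We draw subwords as wiring diagrams in the usual way. A \defn{pipe dream} has a tile at each lattice point $(x,y)$ with $x\ge0$ and $y\le n$. Finitely many tiles are \defn{crosses}, joining west to east and south to north. The others are \defn{elbows}, joining west to north and south to east. The pipe entering row $y$ from the west has number $n+1-y$. Along the top, the pipes spell the one-line notation of the product of the labels of the crosses, read in the order above. The pipe dream is \defn{reduced} if its number of crosses is the length of this permutation. For $I\subseteq A_\nu$, let $P(I)$ be the pipe dream whose set of crosses is $A_\nu\ssm I$. Then $I$ is a facet exactly when $P(I)$ is a reduced pipe dream for $\pi_\nu$.

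Consider a rectangle with at least two rows and two columns whose only elbows are its northwest, southwest and southeast corners. A \defn{chute move} \cite{BB,Rubey} interchanges its southwest and northeast tiles. The two pipes through the southwest corner run along the sides of the rectangle to the northeast corner, and they cross once there both before and after the move. So the permutation is unchanged. A right rotation of $T$ is a chute move of $P(T)$, because the points of its rectangle off the sides $pq$ and $qr$ are incompatible with $q$.

The next proposition is a case of results of Rubey~\cite{Rubey} and of Serrano and Stump~\cite{SS}. The latter deduce it from the duality between pipe dreams and antidiagonals~\cite{KM05,JM}. Since we know the size of a $\nu$-tree, we only need the elementary rank estimate behind that duality, which we prove directly.

\begin{lemma}\label{lem:elbows}
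In a pipe dream for $\pi_\nu$, the elbows in $A_\nu$ are pairwise compatible.
\end{lemma}

\begin{proof}
Suppose that $(x,y)\nearrow(x',y')$ are elbows. Color red the pipes entering in rows $y,\dots,n$. Let $\rho(i,k)$ count the red pipes leaving row $k$ northwards in columns at most $i$; it is weakly increasing in $i$. For $k\ge y$, the strip of tiles $(0,k),\dots,(i,k)$ receives a red pipe from the west and loses one pipe to the east, so $\rho(i,k)\ge\rho(i,k-1)$. If $(i,k)$ is an elbow, the lost pipe is the one entering $(i,k)$ from the south, so $\rho(i,k)=\rho(i-1,k-1)+1$. Therefore
\[
\rho(x',n)\ge\rho(x',y')=\rho(x'-1,y'-1)+1\ge\rho(x,y)+1\ge2.
\]
So two of $\pi_\nu(1),\dots,\pi_\nu(x'+1)$ are at most $n+1-y$. As $x'\le w_y$, this contradicts~\ref{rothe}.
\end{proof}

\begin{proposition}\label{prop:pipes}
The reduced pipe dreams for $\pi_\nu$ are the $P(T)$ with $T$ a $\nu$-tree.
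\end{proposition}

\begin{proof}
The complement of the maximum tree $T(n,\dots,n)$ consists of the points $(x,y)$ with $y<n$ and $x<w_y$. Its row $y$ reads $s_is_{i+1}\cdots s_{i+w_y-1}$, where $i=n+1-y$. The earlier rows fix $1,\dots,i$, so multiplying by this factor on the right moves the value $i$ past $w_y$ larger entries. In the full product, each value is thus preceded by as many larger ones as in~\ref{rothe}. These numbers determine a permutation, so the product is $\pi_\nu$. By Theorem~\ref{thm:trees}, every tree $T$ reaches the maximum by rotations. Hence $P(T)$ has permutation $\pi_\nu$, and it is reduced by~\eqref{eq:length}.

Conversely, a reduced pipe dream for $\pi_\nu$ has at least $m+n+1$ elbows in $A_\nu$, by~\eqref{eq:length}. By Lemma~\ref{lem:elbows} and Proposition~\ref{prop:trees}, they form a $\nu$-tree $T$. The points of $A_\nu\ssm T$ then account for all $\ell(\pi_\nu)$ crosses.
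\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subword}]
Proposition~\ref{prop:pipes} identifies the facets. A right rotation moves one node to a higher row, so it is an increasing flip.

Conversely, let an increasing flip from $T=T(t)$ to $T'$ replace $q=(a,y)$ by $q'=(j,k)$. These points are incompatible by the maximality of $T$, so $q\nearrow q'$. The leftmost node $r$ of $T'$ in row $y$ is compatible with $q'$, so it lies to the right of~$q$. Thus $q$ and $r$ are the first two nodes of $T$ in row $y$. By~\eqref{eq:nodes}, $q=q_y$, row $y$ is active, and $r=(x,y)$ is its leftmost tip. By~\eqref{eq:nodes} applied to $T'$, some node of $T'$ lies above $r$ in its column. It can only be $q'$, so $j=x$.

The node $p=(a,z)$ found in the proof of Theorem~\ref{thm:trees} and all tips of $t$ remain in~$T'$, and so are compatible with $q'$. Compatibility with $p$ gives $k\le z$. Compatibility with the tips shows that $q'$ is lit for $t$, which gives $k\ge z$ by~\ref{dark}. So the flip is the rotation at $q$. The last assertion follows from Theorem~\ref{thm:paths}.
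\end{proof}

\subsection{Chute move posets}
We also recover the case of Rubey's lattice conjecture~\cite[Conjecture~2.8]{Rubey} settled in~\cite[Theorem~5.9]{CPS}. The full conjecture is proved in~\cite{ADMNT,BMM}. A permutation $\sigma$ is \defn{dominant} if its Rothe diagram is a Ferrers shape with corner box $(1,1)$, and $1\oplus\sigma$ denotes $[1,\sigma(1)+1,\sigma(2)+1,\dots]$.

\begin{corollary}
If $\sigma$ is dominant, then chute moves generate a lattice order on the reduced pipe dreams for $1\oplus\sigma$.
\end{corollary}

\begin{proof}
We have $1\oplus\sigma=\pi_\nu$, where $\nu$ bounds the diagram of $\sigma$. Its reduced pipe dreams are the $P(T)$. Right rotations are chute moves, and chute moves between the $P(T)$ are increasing flips. By Theorem~\ref{thm:subword} the three notions coincide, so the order is isomorphic to $\Tam_\nu$.
\end{proof}

\end{document}
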